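\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}} \newcommand{\cN}{\mathcal{N}} \newcommand{\cE}{\mathcal{E}} \newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}} \newcommand{\GL}{\mathrm{GL}} \newcommand{\GaL}{\mathrm{\Gamma L}}
\newcommand{\SU}{\mathrm{SU}} \newcommand{\GU}{\mathrm{GU}} \newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}} \newcommand{\PSU}{\mathrm{PSU}} \newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\Spin}{\mathrm{Spin}} \newcommand{\GO}{\mathrm{O}} \newcommand{\G}{\mathrm{G}}
\newcommand{\N}{\mathrm{N}} \newcommand{\Pa}{\mathrm{P}} \newcommand{\A}{\mathrm{A}}
\newcommand{\M}{\mathrm{M}} \newcommand{\Co}{\mathrm{Co}} \newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\Aut}{\mathrm{Aut}} \newcommand{\Tr}{\mathrm{Tr}} \newcommand{\Fix}{\mathrm{Fix}}
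\newcommand{\bfO}{\mathbf{O}} \newcommand{\res}{^{(\infty)}}
\renewcommand{\le}{\leqslant} \renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Factorizations with arbitrary factors]{Factorizations of orthogonal groups of plus type\\ with arbitrary factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the factorizations $G=HK$ of almost simple groups with socle $\POm_{2m}^+(q)$, other than $\POm_8^+(2)$ and $\POm_8^+(3)$, with no hypothesis on the composition factors of $H$ and $K$. The list contains a factorization of $\Omega_{10}^+(2)$ that is missing from the existing classification. It also contains two infinite families of parabolic factors that come from nonzero first cohomology.
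\end{abstract}

\maketitle

\section{Introduction}

Subgroups $H$ and $K$ of a finite group $G$ are the \emph{factors} of a \emph{factorization} if $G=HK$. When $G$ is almost simple with socle $L$, we require that neither factor contains $L$. This paper concerns the following case of Wielandt's problem of listing such factorizations.

\begin{problem}\label{Prb}
Find all factorizations of the almost simple groups with socle $\POm_{2m}^+(q)$, $m\ge4$.
\end{problem}

Liebeck, Praeger and Saxl~\cite{LPS90} found the factorizations with maximal factors, and two further ones were added in~\cite{GGS}. Subgroups transitive on subspaces were studied in~\cite{LPS10,GGP}. The general problem has since been treated in three parts. Solvable factors are described in~\cite{LX22,BL,Feng}, and factors with at least two nonsolvable composition factors in~\cite{LX19}. Li, Wang and Xia~\cite[Theorem~1.2]{LWX} dealt with Problem~\ref{Prb} when each factor has exactly one nonsolvable composition factor. Two parts of their theorem retain the condition that the set $HK$ contains a certain unipotent subgroup. Guralnick, Li, Wang and Xia~\cite{GLWX} then treated this third part for all classical groups, unipotent radicals included, and with their paper the classification is regarded as complete.

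Here we attack Problem~\ref{Prb} directly from the maximal factorizations, for arbitrary factors. It turns out that the classification was not complete. Throughout,
\[
q=p^f\text{ with $p$ prime},\qquad m\ge4,\qquad (m,q)\ne(4,2),(4,3).
\]
Let $(V,Q)$ be an orthogonal space of plus type and dimension $2m$ over $\F_q$. Let $\Omega=\Omega(V)$, let $\Gamma$ be the group of semisimilarities of $V$, and let bars denote images modulo scalars. Put
\[
\cN=\{x\in V\mid Q(x)=1\},
\]
a set of size $q^{m-1}(q^m-1)$, and let $\Sigma$ be its stabilizer in $\Gamma$. Write $X\res$ for the solvable residual of $X$. By Lemma~\ref{LemRed}, nothing is lost by assuming $HL=KL=G$.

\begin{theorem}\label{ThmMain}
Let $G$ be almost simple with socle $L=\overline\Omega$, and let $H$ and $K$ be any subgroups not containing $L$ such that $HL=KL=G$. Then $G=HK$ if and only if, after possibly interchanging $H$ and $K$ and applying an automorphism of $L$, we have $G\le\overline\Gamma$ and one of the following holds:
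\begin{enumerate}[{\rm(a)}]
\item $H=\overline X$ and $\overline{(\Omega X)_v}\le K\le G_{\langle v\rangle}$, where $v\in\cN$ and $X$ is a group listed in Theorem~$\ref{ThmTrans}$;
\item $(H,K)$ is as in Table~$\ref{TabPairs}$;
\item $G=\Omega_{10}^+(2)$, $H=2^{10}{:}(31{:}5)$ and $K=(3\times\Omega_8^-(2)){:}2$.
\end{enumerate}
\end{theorem}

\begin{table}[htbp]
\caption{The pairs in Theorem~\ref{ThmMain}(b), modulo scalars}\label{TabPairs}
\begin{tabular}{|l|l|l|l|l|}
\hline
 & $H\res$ & $K\res$ & Conditions & Lemma\\
\hline
1 & $q^{m(m-1)/2}{:}\SL_m(q)$ & $\Omega_{2m-2}^-(q)$ & & \ref{LemRows12}\\
2 & $\SU_m(q)$ & $q^{2m-2}{:}\Omega_{2m-2}^+(q)$ & $m$ even & \ref{LemRows12}\\
3 & $\SL_m(q)$ & $\Omega_{2m-2}^-(q)$ & $(\dagger)$ & \ref{LemRows34}\\
4 & $\SU_m(q)$ & $\Omega_{2m-2}^+(q)$ & $m$ even, $(\dagger)$ & \ref{LemRows34}\\
5 & $\Spin_8^-(q^{1/2})$ & $\Omega_6^-(q)$ & $m=4$, $q\in\{4,16\}$, $|G:L|=f$ & \ref{LemRow5}\\
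\hline
\end{tabular}
\end{table}

In rows~3 and~4, $K\res$ is the pointwise stabilizer of a nondegenerate $2$-space $E$. Condition $(\dagger)$ means that one of the following holds:
\begin{itemize}
\item $q=4$ and $G\not\le\overline{\GO(V)}$;
\item $q=2$, and there are $h\in H$ and $k\in K$ with $hL=kL$ for which exactly one of these statements is true: $h$ lies outside $\GL_m(2)$ (row~3) or $\GU_m(2)$ (row~4); $k$ induces a reflection on $E$.
\end{itemize}

Suppose that a group $X$ acts semilinearly over a field containing $\F_{q^d}$. We call $X$ \emph{$d$-admissible} if either $d=1$, or $d=2$, $q\in\{2,4\}$ and $X$ induces all of $\Aut(\F_{q^2})$.

Let $U$ be a totally singular $m$-space, so that $\Sigma_U=R{:}\GaL_m(q)$ with $R=q^{m(m-1)/2}$. If $m=ab$ and $F=\F_{q^b}$, then $R=R_0\oplus\dots\oplus R_{\lfloor b/2\rfloor}$ as a module for $\GaL_a(F)$. For $I\subseteq\{1,\dots,\lfloor b/2\rfloor\}$, put
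\[
R_I=\bigoplus_{i\in I}R_i\qquad\text{and}\qquad d=\gcd(I\cup\{b\}).
\]
The modules $R_i$, the twisted complements $S^*$, and the field-extension subgroup $\Sigma_2$ of type $\GO_m^+(q^2)$ are defined in Section~\ref{SecNot}.

\begin{theorem}\label{ThmTrans}
A subgroup $X$ of $\Sigma$ is transitive on $\cN$ if and only if, up to conjugacy, one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $X$ has a normal subgroup $Y$ in Table~$\ref{TabBasic}$;
\item $m$ is even, $X\le\Sigma_2$ is $2$-admissible, and $X$ has a normal subgroup in Table~$\ref{TabBasic}$ with $(m,q)$ replaced by $(m/2,q^2)$;
\item $(m,q)=(6,2)$ and $2\times\G_2(2)'\le X\le\Sp_2(2)\times\G_2(2)$;
\item $X\le\Sigma_U$ is as in Table~$\ref{TabPar}$ and is $d$-admissible on $V/U$.
\end{enumerate}
\end{theorem}

\begin{table}[htbp]
\caption{Basic transitive groups on $\cN$}\label{TabBasic}
\begin{tabular}{|l|l|l|l|}
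\hline
$Y$ & Conditions & The module $V$ & $Y_v$\\
\hline
$\Omega_{2m}^+(q)$ & & natural & $\Omega_{2m-1}(q)$\\
$\SL_m(q)$ & & natural plus dual & $\SL_{m-1}(q)$\\
$\SU_m(q)$ & $m$ even & natural & $\SU_{m-1}(q)$\\
$\Sp_m(q)$ & $m$ even & two copies of $\F_q^m$ & $\Sp_{m-2}(q)$\\
$\G_2(q)$ & $m=6$, $q$ even & two copies of $\F_q^6$ & $\SL_2(q)$\\
$\Spin_7(q)$ & $m=4$ & spin & $\G_2(q)$\\
$\Spin_8^-(q^{1/2})$ & $m=4$, $q$ a square & half-spin & $\G_2(q^{1/2})$\\
$\Spin_9(q)$ & $m=8$ & spin & $\Spin_7(q)$\\
$3.\PSU_4(3)$, $3.\M_{22}$ & $(m,q)=(6,2)$ & $\F_4^6$ & $3^4{:}\A_5$, $\PSL_2(11)$\\
$3.\Suz$, $\Co_1$ & $(m,q)=(12,2)$ & Leech lattice mod $2$ & $3^5{:}\PSL_2(11)$, $\Co_3$\\
\hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{Subgroups of $\Sigma_U$; here $P=R_I$ or $[R_0,S]\oplus R_I$}\label{TabPar}
\begin{tabular}{|l|l|l|}
\hline
1 & $X\res=P{:}S$ & $S=\SL_a(F)$ ($a\ge2$), $\Sp_a(F)$, or $\G_2(F)$ ($a=6$, $|F|\ge4$ even)\\
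2 & $X\res=P{:}S^*$ & $1\notin I$, and $(q,S)=(2,\SL_3(2^b))$ or $(3,\SL_2(3^b))$\\
3 & $X\res=P{:}S^*$ & $I=\emptyset$, and $(q,S)=(2,\G_2(4))$\\
4 & $X\res=q^{14}{:}S$ & $m=6$, $b=1$, and $(q,S)=(2,\G_2(2)')$ or $(3,\SL_2(13))$\\
5 & $X=R_I{:}X_0$ & $a=1$, and $X_0\le\GaL_1(F)$ is transitive on $F^\times$\\
6 & $X=(R_1^\circ\oplus R_I){:}(7{:}9)$ & $(a,b,q)=(1,6,2)$, $\emptyset\ne I\subseteq\{2,3\}$, and $R_1^\circ$ is one of three\\
 & & submodules of order $8$ in $R_1$; in this row we take $d=1$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
The relation to earlier work is as follows.
\begin{enumerate}[{\rm(I)}]
\item Theorem~\ref{ThmMain} removes the hypothesis on composition factors from~\cite[Theorem~1.2]{LWX}, and it replaces the two implicit parts of that theorem by explicit lists.
\item The factorization in Theorem~\ref{ThmMain}(c) is absent from~\cite[Tables~1.1 and~1.2]{LX22}. Both~\cite{Feng} and the completion of the classification in~\cite{GLWX} rest on those tables. In particular, $\Omega_{10}^+(2)$ of degree $19840$ must be added to the primitive groups with a solvable transitive subgroup in~\cite[Theorem~1.3]{Feng}.
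\item Tables~\ref{TabPairs} and~\ref{TabBasic}, and the construction in Theorem~\ref{ThmTrans}(b), are known from~\cite{LPS90,LX19,LWX}. The decomposition of $R$ and the invariant $d$ come from~\cite{Feng}, where row~5 of Table~\ref{TabPar} is obtained for $(m,q)\ne(6,2)$. That method is applied to nonsolvable factors in~\cite{GLWX}, and no novelty is claimed for rows~1 and~4.
\item We also determine the complements that can occur. The solvable residuals in rows~2 and~3 of Table~\ref{TabPar} are isomorphic, but not conjugate, to those in row~1. Row~3 includes the known factor $\G_2(4).2<\Co_1$. We know of no earlier occurrence of the infinite families in row~2, although we have not compared them with the tables of~\cite{GLWX}.
\item The group $\Sp_4(q^2).(2f)$ inside the spin group $\Sp_8(q).f$, which is one of the embeddings given for rows~27 and~28 in~\cite{LWX}, is not a factor. See Case~8 in Section~\ref{SecN1}.
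\item The socles $\POm_8^+(2)$ and $\POm_8^+(3)$ are not covered here. They are handled by computer in~\cite{LWX}.
\end{enumerate}
\end{remark}

\section{Preliminaries}

The first lemma is essentially~\cite[Lemma~2(i)]{LPS96}.

\begin{lemma}\label{LemRed}
Let $L\trianglelefteq G$ and $H,K\le G$. Put $G_1=HL\cap KL$, $H_1=H\cap G_1$ and $K_1=K\cap G_1$. Then $H_1L=K_1L=G_1$. Moreover, $G=HK$ if and only if $G/L=(HL/L)(KL/L)$ and $G_1=H_1K_1$.
\end{lemma}

\begin{proof}
The first claim is Dedekind's law. If $hk\in L$ with $h\in H$ and $k\in K$, then $h\in H_1$ and $k\in K_1$. Hence $G_1=H_1K_1$ is equivalent to $L\subseteq HK$, and the second claim follows.
\end{proof}

A factorization is \emph{maximal} if both factors are core-free maximal subgroups. We use the notation $\Pa_i$, $\N_1$, $\N_2^\pm$ of~\cite{LPS90}, except that $\Pa_m$ stands for the stabilizer of a totally singular $m$-space of either family. For $k\ge3$, let $r_k$ be a primitive prime divisor of $p^{fk}-1$. It exists unless $(q,k)=(2,6)$ or $(4,3)$, and we put $r_3=7$ when $q=4$. The next two lemmas are read off from~\cite[Tables~1--4 and~6]{LPS90}, with the addition in~\cite{GGS}.

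\begin{lemma}\label{LemMax}
Let $G=AB$ be a maximal factorization with socle $L=\overline\Omega$. Up to interchanging the factors and applying an automorphism of $L$, we have $G\le\overline\Gamma$ and one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $B=\N_1$, and $A$ has type $\Pa_m$, $\GL_m(q).2$, $\Sp_2(q)\otimes\Sp_m(q)$, $\GU_m(q)$, $\GO_m^+(q^2)$ with $q\in\{2,4\}$, $\Spin_7(q)$, $\Spin_8^-(q^{1/2})$, $\Spin_9(q)$ or $\Co_1$.
\item $B=\N_2^-$, and $A$ has type $\Pa_m$, $\GL_m(q).2$, $\Spin_7(q)$ or $\Spin_8^-(q^{1/2})$. The last type gives a factorization exactly when $q\in\{4,16\}$ and $|G:L|=f$.
\item $m\ge6$, $B=\Pa_1$ or $\N_2^+$, and $A$ has type $\GU_m(q)$.
\end{enumerate}
Parts~{\rm(a)} and~{\rm(b)} list all partners of $\N_1$ and $\N_2^-$. If $m=4$, then any factor of order divisible by $r_6$ may be taken as $B$.
\end{lemma}

\begin{lemma}\label{LemOther}
Let $J=J_1J_2$ be a maximal factorization of an almost simple group with socle $J_0$.
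\begin{enumerate}[{\rm(a)}]
\item If $J_0=\PSU_m(q)$ with $m$ even, then one factor is $\N_1$. The other has type $\Pa_{m/2}$, $\GL_{m/2}(q^2).2$ or $\Sp_m(q)$, or type $\PSU_4(3)$ or $\M_{22}$ with $(m,q)=(6,2)$, or type $\Suz$ with $(m,q)=(12,2)$.
\item If $J_0=\Omega_6^+(q)$ with $q\in\{4,16\}$ and $J_2=\N_1$, then $J_1$ stabilizes a totally singular $3$-space or a pair of complementary ones.
\item If $J_0=\Omega_7(q)$ with $q\ge4$ and $J_2\ge\G_2(q)$, then $J_1$ is $\Pa_1$ or normalizes $\Omega_6^\pm(q)$ or $\Omega_5(q)$.
\item If $J_0=\Omega_9(q)$ and $J_2$ contains an irreducible subgroup $\Spin_7(q)$ of $\Omega_8^+(q)$, then $q$ is even. Moreover, $J_1$ normalizes $\Sp_4(q^2)$, or $\Omega_8^-(q)$ with $q\le4$, or $\PSL_2(17)$ with $q=2$.
\item If $J_0=\POm_8^-(q)$, then $q\in\{2,4\}$ and the factors have types $\N_1$ and $\GO_4^-(q^2)$.
\item If $J_0=\PSU_4(3)$ or $\M_{22}$ and $7$ divides $|J_1|$, then $J_1$ normalizes $\PSU_3(3)$ or $\PSL_3(4)$. If $J_0=\Suz$ or $\Co_1$ and $13$ divides $|J_1|$, then $J_1$ normalizes $\G_2(4)$ or $3.\Suz$.
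\item Let $n\ge3$, with $q\ge4$ if $n=3$, and $(n,q)\ne(4,2)$. Suppose that $r_{2n}r_{2n-2}$ divides $|J_1|$. Then $J_0\ne\POm_{2n}^-(q)$, and if $J_0=\Omega_{2n+1}(q)$ then $J_1\res=\Omega_{2n}^-(q)$.
\item Let $n\ge3$ be odd, with $q\ge4$ if $n=3$. Suppose that $r_nr_{2n-2}$ divides $|J_1|$. If $n\ge5$ then $J_0\ne\POm_{2n}^+(q)$, and if $J_0=\Omega_{2n+1}(q)$ then $J_1\res=\Omega_{2n}^+(q)$.
\item Let $n$ be as in~{\rm(h)}, let $J_0=\Sp_{2n}(q)$ with $q\in\{2,4\}$, and let $r_nr_{2n}$ divide $|J_1|$. Then $J_1\cap J_0$ is $\Sp_{2n/k}(q^k).k$ for an odd prime $k$, or is $\G_2(4)$ with $(n,q)=(3,4)$.
\end{enumerate}
\end{lemma}

Part~(a) below is Hering's theorem (see~\cite[Lemma~3.1]{LPS10}), and part~(b) is from~\cite{Kantor,CK}.

\begin{lemma}\label{LemHering}
Let $X\le\GaL_m(q)$.
\begin{enumerate}[{\rm(a)}]
\item If $X$ is transitive on $1$-spaces, then $X\le\GaL_a(F)$ with $F=\F_{q^b}$ and $m=ab$. Either $a=1$, or $S=X\res$ is $\SL_a(F)$, $\Sp_a(F)$, $\G_2(F)'$ with $a=6$ and $p=2$, or $\SL_2(13)$ with $a=6$ and $|F|=3$. Each such $S$ is transitive on nonzero vectors.
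\item If $X$ is transitive on $2$-spaces, then $X\ge\SL_m(q)$, or $(m,q)=(5,2)$ and $X=31{:}5$.
\end{enumerate}
\end{lemma}

The groups in Table~\ref{TabBasic} are transitive on $\cN$, with the stabilizers shown; see~\cite{LPS90,LPS10}. For $\Spin_9(q)$, the stabilizer maps to an irreducible subgroup of $\Omega_8^+(q)<\Omega_9(q)$. By~\cite{Giudici}, the subgroup $(\A_4\times\G_2(4)){:}2$ of $\Co_1$ contains a transitive subgroup $\G_2(4).2$. Facts about individual simple groups are taken from~\cite{Atlas}.

Finally, we need some cohomology. Part~(a) below is from~\cite{Alperin,AJL}, and the rest is from~\cite{CPS,JP}. In each part, $M$ is the natural module over $F=\F_{p^n}$.

\begin{lemma}\label{LemKnown}
\begin{enumerate}[{\rm(a)}]
\item For $0<j<n$, the group $H^1(\SL_2(F),M\otimes M^{(p^j)})$ vanishes unless $p=3$ and $j\equiv\pm1\pmod n$. In that case it has dimension $1$ if $n\ge3$. For $p=2$ and $n\ge2$, we have $\dim H^1(\SL_2(F),M)=1$ and $H^1(\SL_2(F),M\otimes M)=0$.
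\item $H^1(\SL_a(F),\bigwedge^2M)=0$ for $a\ge3$, except for $\SL_3(2)$ and $\SL_4(2)$.
\item For $\Sp_a(F)$ with $a\ge4$, other than $\Sp_4(2)$ and $\Sp_4(3)$, the first cohomology of the nontrivial composition factor of $\bigwedge^2M$ has dimension $1$ if $p$ divides $a/2$, and $0$ otherwise.
\item $H^1(\Omega_{2k}^+(F),M)=0$ for $k\ge5$.
\end{enumerate}
\end{lemma}

\section{Notation}\label{SecNot}

Let $m=ab$, $F=\F_{q^b}$ and $\Tr=\Tr_{F/\F_q}$. We take
\[
V=W\oplus U,\qquad W=U=F^a,\qquad Q(w,u)=\Tr(w\cdot u),
\]
and identify $U$ with the $\F_q$-dual of $W$. Then $\Sigma_U=R{:}\GaL(W)$, where $R$ is the additive group of alternating $\F_q$-bilinear forms on $W$. A form $\alpha$ acts by $(w,u)\mapsto(w,u+\alpha(w,\cdot))$. For $X\le\Sigma_U$, let $X^W$ be the image of $X$ in $\GaL(W)$. For $w\ne0$, let $X_w$ be the stabilizer of the \emph{fibre} $\cN_w=\cN\cap(w+U)$. Thus $X$ is transitive on $\cN$ exactly when $X^W$ is transitive on nonzero vectors and $X_w$ is transitive on $\cN_w$.

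For $0\le i\le b/2$, let $R_i$ consist of the forms
\[
\alpha_{i,\Lambda}(x,y)=\Tr\Big(\sum_{j,k}\Lambda_{jk}\big(x_jy_k^{q^i}-y_jx_k^{q^i}\big)\Big),\qquad\Lambda\in F^{a\times a}.
\]
For a divisor $d$ of $b$, let $Q_d(w,u)=\Tr_{F/\F_{q^d}}(w\cdot u)$, and let $\Sigma_d$ be the normalizer in $\Sigma$ of the field of scalars $\F_{q^d}$. The values of $Q_d$ on $\cN$, and on each fibre, form the set
\[
\Theta_d=\{z\in\F_{q^d}\mid\Tr_{\F_{q^d}/\F_q}(z)=1\}.
\]
A \emph{level set} is a set of all vectors, in $\cN$ or in a fibre, at which $Q_d$ takes a given value.

Now let $(q,a)=(2,3)$ or $(3,2)$, and let $S=\SL_a(F)$. The homogeneous polynomials of degree $q+1$ on $F^a$ form the space $\cP\oplus F\pi$, where
\[
\cP=\langle x_jx_k^q\mid1\le j,k\le a\rangle_F,\qquad\pi=(x_1\cdots x_a)^{q-1}.
\]
The subspace $\cP$ is invariant under $\GaL_a(F)$, and $\GL_a(F)$ acts on the quotient by $\det^{1-q}$. The map $\rho\colon\cP\to R_1$ sending $\sum\Lambda_{jk}x_jx_k^q$ to $\alpha_{1,\Lambda}$ is equivariant. For $\lambda\in F$, put
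\begin{equation}\label{EqCoc}
c_\lambda(g)=\rho\big((\lambda\pi)^g-\lambda\pi\big).
\end{equation}
This is a cocycle on the stabilizer of $\lambda\pi+\cP$ in $\GaL_a(F)$, and that stabilizer contains $S$. The \emph{twisted complements} in row~2 of Table~\ref{TabPar} are the groups
\[
S^*=\{s\,c_\lambda(s)\mid s\in S\},\qquad\lambda\ne0.
\]
In row~3, $S^*$ is the subgroup $\G_2(4)$ of $(\A_4\times\G_2(4)){:}2<\Co_1$, placed in $R_1{:}S$ by Lemma~\ref{LemTwist}(b).

\section{Submodules and complements of the unipotent radical}

In this section $M$ is the $F$-dual of $W$, and $S$ is one of the groups in Lemma~\ref{LemHering}(a). Modules in $R$ are taken over $\F_p$. The first lemma follows the method of~\cite{Feng}.

\begin{lemma}\label{LemMod}
\begin{enumerate}[{\rm(a)}]
\item $R=R_0\oplus\dots\oplus R_{\lfloor b/2\rfloor}$, and each summand is invariant under $\GaL_a(F)$.
\item For $i\ge1$, the $S$-module $R_i$ is nontrivial and irreducible. Every $S$-submodule of $R$ is $P_0\oplus R_I$ for some $P_0\le R_0$ and some $I$.
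\item With $d=\gcd(I\cup\{b\})$, we have $(R_0\oplus R_I){:}\GaL_a(F)\le\Sigma_d$. If $I\ne\emptyset$, then the orbits of $R_I$ on $\cN_w$ are the level sets of $Q_d$. The orbits of $R_0$ on $\cN_w$ are the level sets of $Q_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\F_q$-bilinear form on $W$ is uniquely a sum over $i\in\mathbb{Z}/b$ of forms $\Tr(\sum\Lambda_{jk}x_jy_k^{q^i})$. Transposition exchanges the terms $i$ and $-i$, and every alternating form is the difference of a bilinear form and its transpose. This gives~(a). It also shows that, as modules for $\GL_a(F)$, we have $R_0\cong\bigwedge^2M$ and
\begin{equation}\label{EqRi}
R_i\otimes_{\F_p}F\cong\bigoplus M^{(p^j)}\otimes M^{(p^k)}\qquad(i\ge1).
\end{equation}
The sum is over the $2$-subsets $\{j,k\}$ of $\mathbb{Z}/bf$ with $k-j=\pm if$. By Steinberg's tensor product theorem, the summands for distinct $2$-subsets are nonisomorphic irreducible $S$-modules. None of them occurs in $R_0\otimes F$, whose composition factors are twists of restricted modules. For fixed $i$, the summands are permuted transitively by $\Aut(F)$. This proves~(b).

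The elements of $R_0\oplus R_I$ are $\F_{q^d}$-linear, which gives the first claim of~(c). We have $\alpha(w,y)=0$ for all $\alpha\in R_i$ if and only if $w_jy_k^{q^i}=y_jw_k^{q^i}$ for all $j,k$. This says that $y=\mu w$ with $\mu\in F$ and $\mu^{q^i}=\mu$. So $\{\alpha(w,\cdot)\mid\alpha\in R_I\}$ is the annihilator of $\F_{q^d}w$ in $U$, and for $R_0$ we obtain the annihilator of $Fw$. The cosets of these annihilators in $\cN_w$ are the stated level sets.
\end{proof}

We regard a class in $H^1(S,N)$ as an affine action of $S$ on $N$. The class is zero exactly when there is a fixed point. A $p'$-subgroup $C$ always has fixed points, and they form a coset $\Fix(C)$ of $N^C$ on which the normalizer of $C$ acts. The use of tori in this way goes back to~\cite{CPS}.

For $S=\G_2(F)$, let $D=S_\ell\times S_s$ be the product of commuting long and short root subgroups $\SL_2(F)$, with natural modules $M_\ell$ and $M_s$. Then
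\begin{equation}\label{EqG2}
M|_D=(M_\ell\otimes M_s)\oplus M_s^{(2)}.
\end{equation}
As $p=2$, the short root subgroups generate $S$.

\begin{lemma}\label{LemH1}
Let $i\ge1$. Then $H^1(S,R_i)=0$, except possibly when $i=1$ and one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $(q,S)=(2,\SL_3(2^b))$ or $(3,\SL_2(3^b))$, and then $|H^1(S,R_1)|\le|F|$;
\item $(q,S)=(2,\G_2(4))$, and then at most one nonzero class is fixed by the field automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{EqRi}, it suffices to study $N=M\otimes M^{(\sigma)}$ with $\sigma=q^i$. Note that $\sigma\not\equiv1\pmod{|F|-1}$, that $\sigma\equiv-1$ only if $|F|=4$, and that $\sigma\equiv p^{\pm1}$ only if $q=p$ and $i=1$. The case $a=2$ follows from Lemma~\ref{LemKnown}(a). Let $T$ be a split maximal torus of $S$.

Let $S=\SL_a(F)$ with $a\ge3$. Let $S_{jk}\cong\SL_2(F)$ act on the basis vectors $e_j,e_k$ of $M$, and let $C$ be the centralizer of $S_{12}$ in $T$. We claim that restriction $H^1(S,N)\to H^1(S_{12},N^C)$ is injective. For a class in the kernel, $TS_{12}$ has a fixed point, and hence so has every $TS_{jk}$. If $|F|>4$, then $N^T=0$ and all these points coincide.

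If $|F|=4$, then $N^T$ has basis $e_j\otimes e_j$, $1\le j\le a$. In corresponding affine coordinates on $\Fix(T)$, the set $\Fix(TS_{jk})$ has equations $x_j=\gamma_{jk}$ and $x_k=\gamma_{kj}$. For distinct $j,k,l$, a Weyl element of $S_{kl}$ fixes a point of $\Fix(T)$ and so preserves $x_j$. It maps $\Fix(TS_{jk})$ to $\Fix(TS_{jl})$, whence $\gamma_{jk}=\gamma_{jl}$. So there is again a common fixed point, and the claim holds.

With $M_2=\langle e_1,e_2\rangle$, the $S_{12}$-module $N$ is the sum of $M_2\otimes M_2^{(\sigma)}$, the modules $M_2\otimes e_k$ and $e_k\otimes M_2^{(\sigma)}$ for $k\ge3$, and a trivial module. The first lies in $N^C$ only if $|F|=4$, when it has no first cohomology. The next two lie in $N^C$ only if $a=3$ and, respectively, $2\sigma\equiv1$ or $\sigma\equiv2$. Each congruence forces $q=2$ and $i=1$, and both hold only if $b=2$. Now~(a) follows from Lemma~\ref{LemKnown}(a) and~\eqref{EqRi}.

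Let $S=\Sp_a(F)$ with $a\ge4$. If $p$ is odd, then the centre of the Levi subgroup $\GL_{a/2}(F)$ has weights $\pm1\pm\sigma$ on $N$, so it has a unique fixed point. This point is fixed by $\GL_{a/2}(F)$ and by the normalizer of $T$, which together generate $S$.

If $p=2$, then $\SL_2(F)^{a/2}$ has a fixed point, by the K\"unneth formula and Lemma~\ref{LemKnown}(a). This is the only fixed point of the diagonal subgroup $\SL_2(F)$, so it is fixed by the centralizer of that subgroup. On any two of the $a/2$ blocks, the centralizer contains $\left(\begin{smallmatrix}1+t&t\\t&1+t\end{smallmatrix}\right)$ for all $t\in F$. Since $|F|\ge4$ and $\SL_2(F)\wr2$ is maximal in $\Sp_4(F)$, the point is fixed by each such $\Sp_4(F)$, and hence by $S$.

Let $S=\G_2(F)$ with $|F|>4$, and let $C=T\cap S_\ell$. By~\eqref{EqG2}, $N^C=M_s^{(2)}\otimes M_s^{(2\sigma)}$. So $N^T=0$, and $TS_s$ has a fixed point. The unique fixed point of $T$ is therefore fixed by all short root subgroups, and hence by $S$.

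Finally, let $S=\G_2(4)$. By~\eqref{EqG2}, a Sylow subgroup $5^2<D$ has a unique fixed point. Its normalizer, of order $300$, is not contained in the maximal subgroup $D$. So restriction to $D$ is injective. By the K\"unneth formula, $H^1(D,N)$ has dimension $2$, with one dimension coming from $M_\ell\otimes M_s\otimes M_s$ and one from its twist. The field automorphism interchanges these two summands, and~(b) follows.
\end{proof}

\begin{lemma}\label{LemR0}
$H^1(S,R_0/P_0)=0$ for every $S$-submodule $P_0$ of $R_0$.
\end{lemma}

\begin{proof}
We first show that $H^1(S,R_0)=0$. For $a=2$ the module is trivial and $S$ is perfect. For $\SL_a(F)$, and for $\Sp_a(F)$ with $p\nmid a/2$, the module $R_0$ is semisimple and Lemma~\ref{LemKnown} applies.

For $\Sp_a(F)$ with $p\mid a/2$, the module $R_0$ is uniserial over $F$ of length $3$, with trivial socle and head. Its radical $R_0'$ satisfies $\dim H^1(S,R_0')\le1$ by Lemma~\ref{LemKnown}(c). The connecting map $F\to H^1(S,R_0')$ is nonzero, hence onto, so $H^1(S,R_0)=0$.

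For $\SL_2(13)$, the module $M$ has defect zero, so $R_0$ is projective. It contains the invariant symplectic form, and hence is the projective cover of the trivial module. Its composition factors have dimensions $1,13,1$.

For $\G_2(F)'$ we have $R_0=F\oplus N$ with $N$ irreducible of dimension $14$. Let $|F|\ge4$ and $C=T\cap S_\ell$. Then $R_0^C=(M_s\otimes M_s)\oplus F$, so $TS_s$ has a fixed point by Lemma~\ref{LemKnown}(a). The space $R_0^T$ has coordinates $x_1,x_2,x_3$ indexed by the pairs of opposite short roots, and $\Fix(TS_s)$ is a plane parallel to $x_2=x_3$, say. A second pair of short roots gives a plane parallel to $x_1=x_3$. These planes meet, and the two subgroups generate $S$.

If $|F|=2$, we use Scott's method~\cite{Scott}. The structure constant of the classes $3A,3B,7A$ in $S=\PSU_3(3)$ is nonzero, and no maximal subgroup meets all three classes. So $S$ has generators $g_1,g_2,g_3$ in these classes with product $1$. The spaces $[N,g_j]$ have dimensions $6,10,12$. The cocycles embed in the kernel of the surjection $\bigoplus[N,g_j]\to N$ given by the relation $g_1g_2g_3=1$. This kernel has dimension $14$, as does the space of coboundaries.

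Now consider $P_0$. If $R_0$ is semisimple, then $R_0/P_0$ is a summand of $R_0$ and we are done. Otherwise $S$ has trivial Schur multiplier. In all cases $R_0$ has at most one nontrivial composition factor, so $S$ acts trivially on $R_0/P_0$ or on $P_0$. In the former case the result is clear. In the latter, $H^1(S,R_0/P_0)$ embeds in $H^2(S,P_0)=0$.
\end{proof}

\begin{lemma}\label{LemReducible}
A reducible subgroup of $\Sigma$ that is transitive on $\cN$ stabilizes a totally singular $m$-space.
\end{lemma}

\begin{proof}
As $\cN$ spans $V$, no proper invariant subspace meets $\cN$. Taking perpendicular spaces, we find a proper invariant subspace $V_1$ of dimension at least $m$. If $V_1$ is not totally singular, then $q$ is odd and $Q$ has rank $1$ on $V_1$. Its radical $V_0$ then has dimension $m-1$, and the proper invariant subspace $V_0^\perp$ meets $\cN$, a contradiction.
\end{proof}

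\begin{lemma}\label{LemTwist}
\begin{enumerate}[{\rm(a)}]
\item In Lemma~$\ref{LemH1}${\rm(a)}, the map $\lambda\mapsto[c_\lambda]$ is a bijection $F\to H^1(S,R_1)$.
\item In Lemma~$\ref{LemH1}${\rm(b)}, a nonzero class fixed by the field automorphism exists. The corresponding complement is conjugate to the subgroup $\G_2(4)$ of $(\A_4\times\G_2(4)){:}2<\Co_1$, and has index $2$ in a transitive subgroup of $\Sigma_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map is additive. By the action of $\GL_a(F)$, its kernel is closed under multiplication by $(q-1)$th powers, so the kernel is $0$ or $F$. Suppose that it is $F$. The maps $h\mapsto\rho(\lambda h)$ embed $\cP$ in a sum of copies of the irreducible module $R_1$, necessarily as a summand. So $s\mapsto\pi^s-\pi$ is a coboundary in $\cP$, and $\pi+\cP$ contains an $S$-invariant polynomial.

This polynomial is constant on nonzero vectors, vanishes at $0$, and has degree $q+1<|F|$. It is therefore a nonzero multiple of $1-\prod_j(1-x_j^{|F|-1})$, whose degree is too large. Hence the map is injective, and it is onto by Lemma~\ref{LemH1}.

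(b) The group $(\A_4\times\G_2(4)){:}2$ is transitive and has a nontrivial normal $2$-subgroup. By Lemmas~\ref{LemReducible} and~\ref{LemHering}, we may assume that it lies in $\Sigma_U$ and that its subgroup $\G_2(4)$ induces $S$ on $W$. By Lemma~\ref{LemR0}, this subgroup is given by a class in $H^1(S,R_1)$, and the class is fixed by the field automorphism.

If the class were zero, then $V\cong M\oplus M$. The subgroup $\mathrm{J}_2<\G_2(4)$ is irreducible on $M$ over $\F_2$, with endomorphism ring $\F_4$. So $\mathrm{J}_2$ and $\G_2(4)$ would have the same centralizer in $\GL(V)$. However, their centralizers in $\Co_1$ are $\A_5$ and $\A_4$.
\end{proof}

\begin{lemma}\label{LemPerfect}
Let $Y\le\Sigma_U$ be perfect with $Y^W=S$. Then $Y$ is conjugate under $R$ to $P{:}S_c$, where $P=R_I$ or $[R_0,S]\oplus R_I$, and $S_c=\{s\,c(s)\mid s\in S\}$. Here either $c=0$, or $1\notin I$ and $c$ represents a nonzero class in $H^1(S,R_1)$.
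\end{lemma}

\begin{proof}
By Lemma~\ref{LemMod}, $P=Y\cap R$ has the form $P_0\oplus R_I$. The group $Y/P$ determines a class in $H^1(S,R/P)$, so Lemmas~\ref{LemH1} and~\ref{LemR0} give $Y=P{:}S_c$ up to conjugacy. Since $Y$ is perfect, $P_0=[P_0,S]$. As $R_0$ has at most one nontrivial composition factor, $P_0$ is $0$ or $[R_0,S]$.
\end{proof}

\begin{remark}
If the class of $c$ is nonzero, then no supplement to $P$ in $P{:}S_c$ is completely reducible on $V$. Indeed, an invariant complement to $U$ would be totally singular, by transitivity on its nonzero vectors, and so would be conjugate to $W$ under $R$. This proves the non-conjugacy asserted in the Introduction.
\end{remark}

\section{Transitive subgroups stabilizing a totally singular $m$-space}

From now on, ``transitive'' without qualification means transitive on $\cN$.

\begin{lemma}\label{LemLevel}
A subgroup of $\Aut(\F_{q^d})$ is transitive on $\Theta_d$ if and only if it is $d$-admissible. Consequently, a transitive subgroup of $\Sigma_d$ is $d$-admissible. A $2$-admissible subgroup of $\Sigma_2$ is transitive if and only if its $\F_{q^2}$-linear subgroup is transitive on a level set of $Q_2$.
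\end{lemma}

\begin{proof}
Transitivity on $\Theta_d$ requires $q^{d-1}\le df$. So $d=1$, or $d=2$ and $q\in\{2,4\}$. In the latter case $\Aut(\F_{q^2})$ is regular on $\Theta_2$. If $g\in\Sigma_d$ induces $\tau$ on $\F_{q^d}$, then $Q_d(x^g)=Q_d(x)^\tau$. This holds because $Q(\mu x)$ is the trace of $\mu^2Q_d(x)$ for $\mu\in\F_{q^d}$, and the squares span $\F_{q^d}$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{LemG22}
Let $(m,q)=(6,2)$ and $\G_2(2)'\trianglelefteq X\le\Sigma$, where $\G_2(2)$ is as in Table~$\ref{TabBasic}$. Then $X\le\Sp_2(2)\times\G_2(2)$, and $X$ is transitive if and only if it contains $\G_2(2)$ or a subgroup $2\times\G_2(2)'$.
\end{lemma}

\begin{proof}
The normalizer of $\G_2(2)'$ in $\GL(V)$ is $\Sp_2(2)\times\G_2(2)$, and $\cN$ is the set of hyperbolic pairs in $M=\F_2^6$. Take a pair $(x,y)$ spanning the summand $M_s^{(2)}$ in~\eqref{EqG2}. Its stabilizer in $\G_2(2)$ is $S_\ell$, which lies in the perfect group $\SL_3(2)$. So $\G_2(2)'$ has two orbits.

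Root elements generate $\G_2(2)$, so the short ones lie outside $\G_2(2)'$ and interchange the orbits. One of them maps $(x,y)$ to $(y,x)$, as does an involution of $\Sp_2(2)$. Hence the subgroup preserving both orbits is the preimage of the diagonal $\mathrm{S}_3$ in $\mathrm{S}_3\times2$. A subgroup is not contained in this preimage exactly when it contains $\G_2(2)$ or an involution of $\Sp_2(2)$.
\end{proof}

\begin{lemma}\label{LemNonsolv}
Let $X\le\Sigma_U$ be nonsolvable and not as in Lemma~$\ref{LemG22}$. Then $X$ is transitive if and only if it is conjugate to a $d$-admissible group in rows~{\rm1--4} of Table~$\ref{TabPar}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{LemHering} and~\ref{LemPerfect}, we may assume that $X^W\le\GaL_a(F)$ and $Y=X\res=P{:}S_c$. An element $r\in R$ normalizes $Y$ only if $[r,S]\le P$, and this forces $r\in R_0\oplus R_I$.

\textsc{Case~1}: $S=\G_2(2)'$ or $\SL_2(13)$. Here $b=1$ and $c=0$. If $P=0$, then $S=\SL_2(13)$ and $|X|_3\le9$, so $X$ is intransitive. Otherwise $P=q^{14}$ has index $q$ in $R$. The subgroups $\{\alpha\in R\mid\alpha(w,\cdot)=0\}$, for $w\ne0$, generate $R$ and are conjugate under $S$. So none lies in $P$, and each supplements $P$. Hence $P$, like $R$, is transitive on every fibre. This gives row~4.

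\textsc{Case~2}: $c=0$, and $S$ is as in row~1. The group $X^W$ normalizes $Y$. So $X\le(R_0\oplus R_I){:}\GaL_a(F)\le\Sigma_d$, and $d$-admissibility is necessary. It is also sufficient, because $Y$ is transitive on each level set of $Q_d$. For $I\ne\emptyset$ this follows from Lemma~\ref{LemMod}(c). For $I=\emptyset$ we have $d=b$, and it follows from Table~\ref{TabBasic} over $F$.

\textsc{Case~3}: $c=c_\lambda$ with $\lambda\ne0$. Every $g\in X^W$ fixes the class of $c$. By Lemma~\ref{LemTwist}(a) it fixes $\lambda\pi+\cP$, so $g\,c_\lambda(g)$ is defined and normalizes $Y$. Thus each element of $X$ has the form $g\,c_\lambda(g)\,r$ with $r\in R_0\oplus R_I$.

Take $w=(1,0,\dots,0)$. If $g$ fixes $w$, then $h=(\lambda\pi)^g-\lambda\pi$ vanishes at $w$, and so
\[
c_\lambda(g)(w,\mu w)=\Tr\big((\mu^q-\mu)h(w)\big)=0\qquad\text{for all }\mu\in F.
\]
Hence $X_w$ permutes the level sets of $Q_d$ in $\cN_w$ through its action on $\F_{q^d}$. As $X=YX_w$, Lemma~\ref{LemLevel} shows that $d$-admissibility is necessary. By Lemma~\ref{LemMod}(c), it is sufficient when $I\ne\emptyset$.

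If $I=\emptyset$, then $d$-admissibility forces $q=b=2$ and $a=3$. Consider the elements $s\in S_w$ that substitute $x_1+t_2x_2+t_3x_3$ for $x_1$. The polynomial $\pi^s-\pi=(t_2x_2+t_3x_3)x_2x_3$ does not involve $x_1$, so $c_\lambda(s)(w,\cdot)=0$. Therefore $s\,c_\lambda(s)$ acts on $\cN_w$ by
\[
(u_1,u_2,u_3)\mapsto(u_1,\,u_2+t_2u_1,\,u_3+t_3u_1).
\]
These maps are transitive on each level set, as $u_1\ne0$. This gives row~2.

\textsc{Case~4}: $(q,S)=(2,\G_2(4))$, and the class of $c$ is nonzero. Here $I=\emptyset$ and $d=2$. The scalars $F^\times<\GL_6(F)$ centralize $R_1$. So the elements of $X$ that are $F$-linear on $W$ lie in $X_1=R_0{:}(F^\times\times S_c)$. The group $R_0$ has two orbits on $\cN_w$. Moreover, $(X_1)_w/R_0$ is isomorphic to a parabolic subgroup of $\G_2(4)$, which has no subgroup of index $2$. Hence $X_1$ has two orbits on $\cN$.

A transitive $X$ is therefore $2$-admissible. The class of $c$ is then fixed by the field automorphism, so we may take $S_c=S^*$. Conversely, by Lemma~\ref{LemTwist}(b), $S^*$ has the same two orbits as $X_1$, and the normalizer $X_1.2$ of $R_0{:}S^*$ in $\Sigma_U$ is transitive. So each element of $X\setminus X_1$ interchanges the two orbits. This gives row~3.
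\end{proof}

The next lemma is due to~\cite{Feng} when $(m,q)\ne(6,2)$. We include a proof that also covers this pair.

\begin{lemma}\label{LemSolv}
A solvable subgroup $X$ of $\Sigma_U$ is transitive if and only if it is conjugate to a $d$-admissible group in row~{\rm5} or~{\rm6} of Table~$\ref{TabPar}$.
\end{lemma}

\begin{proof}
We may assume that $a=1$ and that $X_0=X^W$ is transitive on $F^\times$. Let $n=mf$ and $C=X_0\cap F^\times$. The index $e=|F^\times:C|$ divides $\gcd(n,p^n-1)$. By~\eqref{EqRi}, the characters of $C$ on $R$ are $t\mapsto t^{-(p^j+p^k)}$ for distinct $2$-subsets $\{j,k\}$ of $\mathbb{Z}/n$.

Suppose that two of them coincide. After a cyclic shift, the exponents involved lie in $[0,n-s]$ for some $s\ge n/4$, which we take as large as possible. Then $p^n-1$ divides $e\delta$, where $\delta=p^j+p^k-p^{j'}-p^{k'}$ and $0<|\delta|<p^{n-s}+p^{n-s-1}-1$. Hence
\[
p^s<e(1+1/p),\qquad e\le n\le4s.
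\]
This is impossible for $p\ge5$. For $p=3$, since $(m,q)\ne(4,3)$, it forces $s=2$ and $e=n=8$. The exponents are then $0,2,4,6$, so $|\delta|\le800<(3^8-1)/8$, a contradiction. For $p=2$ it gives $n\le16$, hence $e\le3$, and finally $(n,e)=(6,3)$.

Suppose that $(p,n,e)\ne(2,6,3)$. The characters are then distinct. They are also nontrivial, since a trivial one would equal its $p$th power. So $X\cap R=R_I$ for some $I$, and $H^1(X_0,R/R_I)=0$. We may thus take $X=R_I{:}X_0$. By Lemmas~\ref{LemMod}(c) and~\ref{LemLevel}, such a group is transitive exactly when it is $d$-admissible. For $d=2$ we use here that a normal subgroup of $2$-power index in $X_0$ is still transitive on $F^\times$, which has odd order.

In the remaining case, $|C|=21$ and $X_0=\langle C,g\rangle=7{:}9$, where $g\colon x\mapsto\theta x^4$ and $\theta$ has order $9$. The $C$-modules $R_1,R_2,R_3$ correspond to the exponents $3,5,9$ modulo $21$. They have no trivial or common composition factor, and the last two are irreducible. Again we may take $X=(X\cap R){:}X_0$, and the case $X\cap R=R_I$ is as before.

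The proper nonzero $C$-submodules of $R_1$ are $R_1^\circ=\{\alpha_{1,\Lambda}\mid\Lambda\in\zeta\F_8\}$ with $\zeta^9=1$. Such a submodule is $g$-invariant exactly when $\zeta^3=\theta^3$. This gives three submodules, each with $\zeta\notin\F_8$. We have $\alpha(1,y)=0$ for all $\alpha\in R_1^\circ$ if and only if $\zeta(y^2+y)\in\F_8$. For $y\in\F_4\cup\F_8$ this forces $y\in\F_2$. By the proof of Lemma~\ref{LemMod}(c), both $R_1^\circ\oplus R_2$ and $R_1^\circ\oplus R_3$ are transitive on each fibre. The group $R_1^\circ{:}X_0$ is too small to be transitive. This gives row~6.
\end{proof}

\section{Factorizations with a factor normalizing $\Omega_{2m-1}(q)$}\label{SecN1}

\begin{proof}[Proof of Theorem~$\ref{ThmTrans}$]
The listed groups are transitive by Lemmas~\ref{LemLevel}--\ref{LemSolv}. Conversely, let $X$ be transitive with $X\not\ge\Omega$. We use induction on $m$. Since $\overline{X\Omega}$ is the product of $\overline X$ and $\N_1$, the group $\overline X$ lies in a subgroup $A$ from Lemma~\ref{LemMax}(a).

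We use the following step repeatedly. Suppose that $X$ normalizes, but does not contain, a quasisimple transitive group $Y$ with solvable centralizer. Then $XY=X(XY)_v$, and both factors supplement $Y$. So the almost simple group induced by $XY$ on $Y$ has a maximal factorization $J_1J_2$, with $J_1$ containing the image of $X$ and $J_2$ that of $Y_v$.

\textsc{Case~1}: $X$ is reducible. Lemmas~\ref{LemReducible} and~\ref{LemG22}--\ref{LemSolv} apply. This case includes every $X$ with $\bfO_p(X\cap\GO(V))\ne1$.

\textsc{Case~2}: $X$ stabilizes $\{U,W\}$ and interchanges $U$ and $W$. A vector $(w,u)\in\cN$ determines a non-incident point and hyperplane of $W$, and $X_U$ has at most two orbits on such pairs. Suppose that $X_U$ is intransitive on points. Then two pairs lie in the same orbit exactly when their points do. Conjugating by an element of $X\setminus X_U$, we get the same statement for hyperplanes. But any two points lie outside a common hyperplane, a contradiction.

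So Lemma~\ref{LemHering}(a) applies to $X_U$. If $a=1$ then $|X|_p\le2mf<q^{m-1}$, and if $S=\SL_2(13)$ then $|X|_3=3$; both are impossible. The field $F$ consists of the self-adjoint $S$-endomorphisms of $V$ that preserve $U$ and $W$. Hence $X\le\Sigma_b$, and $X$ is $b$-admissible. Using Lemma~\ref{LemG22} when $S=\G_2(2)'$, we obtain~(a),~(b) or~(c).

\textsc{Case~3}: $X$ preserves a decomposition $V=\F_q^2\otimes M$ into symplectic spaces. Then $\cN$ is the set of hyperbolic pairs in $M$, so $X$ is transitive on the nondegenerate $2$-spaces of $M$. Consider the incidence matrix of points against these $2$-spaces. Its product with its transpose is $q^{m-2}$ times the identity plus the adjacency matrix of the non-perpendicularity graph. The latter has eigenvalues $q^{m-1}$ and $\pm q^{m/2-1}$, so the product is nonsingular. By Block's lemma~\cite{Block}, $X$ is transitive on the points of $M$.

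Apply Lemma~\ref{LemHering}(a) to this action. If $a=1$ then $|X|_p\le qmf<q^{m-1}$, and if $S=\SL_2(13)$ then $|X|_3\le9$; both are impossible. The simple quotient of $S$ is not a section of $\SL_2(q)$, so $1\otimes S\trianglelefteq X$. By Lemma~\ref{LemMod}(b), the form on $M$ is the trace of an alternating $F$-form. Since $F$ is the centre of $\mathrm{End}_S(V)$, we have $X\le\Sigma_b$, and we finish as in Case~2.

This case includes every $X$ normalizing a group under which $V\cong M\oplus M$, with $M$ absolutely irreducible and carrying no nonzero invariant quadratic form.

\textsc{Case~4}: $X$ normalizes $\SU_m(q)$ or lies in $\Co_1$. Suppose that~(a) fails. In Lemma~\ref{LemOther}(a), the types $\Pa_{m/2}$, $\GL_{m/2}(q^2).2$ and $\Sp_m(q)$ lead to Cases~1, 2 and~3. So we may assume that $X$ normalizes a group in the last two rows of Table~\ref{TabBasic}. As $|\cN|$ is divisible by $7$ or $13$ respectively, Lemma~\ref{LemOther}(f) applies.

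If $m=12$, then $X\le(\A_4\times\G_2(4)){:}2$, which is reducible. If $m=6$, then $X$ normalizes $\PSU_3(3)$ or $\SL_3(4)$. The former is irreducible on $\F_4^6$, so $V$ is the sum of two copies of its $6$-dimensional module over $\F_2$, and Case~3 applies. The latter has two dual, nonisomorphic composition factors on $V$, so Case~1 or~2 applies.

\textsc{Case~5}: $X\le\Sigma_2$. By Lemma~\ref{LemLevel}, $X$ is $2$-admissible, and its $\F_{q^2}$-linear subgroup $X_1$ is transitive on $\{x\mid Q_2(x)=1\}$. By Case~1 we may assume that $\bfO_2(X_1)=1$.

Let $m\ge8$ and apply induction to $X_1$. Being linear over $\F_{q^2}$, it satisfies~(a), or~(d) with $d=1$. In the latter case $\bfO_2(X_1)=1$ forces $P=0$ and $b=1$, so~(a) holds again. The resulting subgroup $Y$ is the only component of $X_1$ of its isomorphism type. So $Y\trianglelefteq X$, and~(b) holds. If $m=6$, then by Lemma~\ref{LemOther}(b) either $X\ge\Omega_6^+(q^2)$ or Case~1 or~2 applies.

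Let $m=4$, so that $q=4$. Then $X_1\le\SL_2(16)\wr2$ acts transitively on the set $\SL_2(16)$. The orbits of $X_2=X_1\cap\SL_2(16)^2$ have length divisible by $2040$. If $X_2$ contains a direct factor, then~(b) holds. A diagonal subgroup has a point stabilizer containing $\SL_2(2)$, so $X_2$ is not diagonal. We may thus assume that both projections of $X_2$ are proper. One lies in $\mathrm{D}_{34}$ and the other has order divisible by $60$. They are not isomorphic, so $X_1=X_2$. The second projection then has order divisible by $120$, and so is $2^4{:}15$. This gives $\bfO_2(X_1)\ne1$, contrary to assumption.

In the remaining cases we suppose that $X$ does not contain the spin group that it normalizes.

\textsc{Case~6}: $X$ normalizes $\Spin_7(q)$. Apply Lemma~\ref{LemOther}(c). The subgroup $\Pa_1$ leads to Case~1. On the spin module, $\Omega_6^+(q)$, $\Omega_5(q)$ and $\Omega_6^-(q)$ lift to the groups $\SL_4(q)$, $\Sp_4(q)$ and $\SU_4(q)$ of Table~\ref{TabBasic}. They lead to Cases~2, 3 and~4.

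\textsc{Case~7}: $X$ normalizes $\Spin_8^-(q^{1/2})$. As $r_4$ divides $|X|$, Lemma~\ref{LemOther}(e) gives $q\in\{4,16\}$ and $X\le\Omega_4^-(q).(2f)$. Since $q^3(q^4-1)$ divides $|X|$, we have $q=4$, and $X=\Omega_4^-(4).4$ is regular. Its elements of order $3$ have a $4$-dimensional fixed space on the natural module of $\Omega_8^-(2)$. Such elements form one class of $\Omega_8^-(2)$, and this class meets the stabilizer $\G_2(2)$. This contradicts regularity.

\textsc{Case~8}: $X$ normalizes $\Spin_9(q)$. Apply Lemma~\ref{LemOther}(d). The group $\PSL_2(17)$ is too small. The group $\Omega_8^-(q)$ acts on $V$ as on a half-spin module over $\F_{q^2}$, which leads to Case~5.

Under $\Sp_4(q^2)$, the module $V$ is the space of Hermitian tensors in $M\otimes M^{(q)}$, where $M$ is the $4$-dimensional spin module. The normalizer of $\Sp_4(q^2)$ preserves the rank of a tensor. The form $Q$ vanishes on tensors of rank $1$, and its polar form is the product of the symplectic forms. Take a hyperbolic pair $x,y$ in $M$ and $0\ne z\in\langle x,y\rangle^\perp$. Then $x\otimes x^{(q)}+y\otimes y^{(q)}$ and $x\otimes x^{(q)}+y\otimes y^{(q)}+z\otimes z^{(q)}$ lie in $\cN$ and have different ranks. So $X$ is intransitive, a contradiction.
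\end{proof}

\begin{lemma}\label{LemN1}
Let $G=HL=KL\le\overline\Gamma$ and $K\res=\overline{\Omega_v}$ with $v\in\cN$. Then $G=HK$ if and only if Theorem~$\ref{ThmMain}${\rm(a)} holds.
\end{lemma}

\begin{proof}
If $X$ is transitive, then $\Omega X=(\Omega X)_vX$, which gives sufficiency. Conversely, suppose that $G=HK$, and let $\widehat H$ and $\widehat K$ be the full preimages in $\Gamma$. The group $\widehat K_v$ lies in $\Sigma$ and maps onto $K$. Put $X=\widehat H\cap\Omega\widehat K_v$. Then $\overline X=H$, because $G=KL$, and $(\Omega X)_v\le\widehat K_v$. Each $g\in\Omega$ can be written as $kh$ with $k\in\widehat K_v$ and $h\in\widehat H$. Then $h\in X$ and $v^g=v^h$, so $X$ is transitive.
\end{proof}

\section{Infinite families and sporadic cases in Theorem~\ref{ThmMain}(b) and (c)}

In this section $G=HL=KL\le\overline\Gamma$. Suppose that $K\res$ is the image of the pointwise stabilizer in $\Omega$ of a nondegenerate $2$-space $E$. Let $\cE$ be the set of isometric embeddings $E\to V$, on which $\Omega$ is transitive. The group
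\[
\Delta=\{(k,h)\in\widehat K\times\widehat H\mid k\Omega=h\Omega\}
\]
acts on $\cE$ by $\iota\mapsto k^{-1}\iota h$. It is transitive exactly when $\Omega\subseteq\widehat K\widehat H$, that is, exactly when $G=HK$.

If $E$ is anisotropic, write $\iota=(\iota_W,\iota_U)$. Then $\iota_W$ is injective, and every injective linear map $E\to W$ arises in this way. Two embeddings with the same $\iota_W$ differ by a linear map $\eta\colon E\iota_W\to U$ such that $\eta(w)$ annihilates $w$ for all $w$. Such a map extends to an alternating form on $W$. Hence
\begin{equation}\label{EqOrb}
\text{the $R$-orbits on $\cE$ correspond to the injective linear maps $E\to W$.}
\end{equation}

\begin{lemma}\label{LemRows12}
Rows~{\rm1} and~{\rm2} of Table~$\ref{TabPairs}$ give factorizations.
\end{lemma}

\begin{proof}
For row~1, use~\eqref{EqOrb}. For row~2, note that $\SU_m(q)$ is transitive on the nonzero singular vectors, whose stabilizer in $\Omega$ is $q^{2m-2}{:}\Omega_{2m-2}^+(q)$.
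\end{proof}

\begin{lemma}\label{LemRows34}
Let $H\res$ and $K\res$ be as in row~{\rm3} or~{\rm4} of Table~$\ref{TabPairs}$, with $q$ arbitrary. Then $G=HK$ if and only if $(\dagger)$ holds.
\end{lemma}

\begin{proof}
We attach an element $\theta\in\Theta_2$ to each $\iota\in\cE$. In row~3, identify $E$ with $\F_{q^2}$ and its norm form. Pairing $x\iota_W$ with $y\iota_U$ gives a bilinear form on $E$ whose value at $(x,x)$ is $x^{q+1}$. This form equals $\Tr_{\F_{q^2}/\F_q}(\theta xy^q)$ for a unique $\theta\in\Theta_2$. In row~4, fix a hyperbolic pair $x,y$ in $E$, and let $\theta$ be the Hermitian product of $x\iota$ and $y\iota$.

Every $\theta\in\Theta_2$ occurs. The Gram matrices involved are nonsingular, so $H\res$ is transitive on the embeddings with a given $\theta$; in row~4 this is Witt's lemma. Let $(k,h)\in\Delta$. Since $k$ and $h$ have the same multiplier, $(k,h)$ acts on $\Theta_2$ as an automorphism of $\F_{q^2}$ extending the automorphism of $\F_q$ associated with $h$. By Lemma~\ref{LemLevel}, $G=HK$ if and only if $q\in\{2,4\}$ and $\Delta$ induces $\Aut(\F_{q^2})$.

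For $q=4$, this says that some $h$ is not linear. For $q=2$, each of the two properties in $(\dagger)$ replaces $\theta$ by $\theta^2$. So $(k,h)$ acts nontrivially if and only if exactly one of them holds.
\end{proof}

\begin{lemma}\label{LemRow5}
Row~{\rm5} of Table~$\ref{TabPairs}$ gives factorizations.
\end{lemma}

\begin{proof}
Here $H=\Omega_8^-(q^{1/2}).f$ is maximal. By Lemma~\ref{LemMax}(b), $G=HB$ with $B=\N_2^-$, and $B/K\res=(q+1){:}(2f)$. As $KL=G$, the index $|B:K|$ divides the prime $q+1$. This prime does not divide $|G:B|$, so $H\cap B$ has an element of order $q+1$. Its eigenvalues on the half-spin module are $\xi^{\pm1\pm\sqrt q}$ with $\xi$ of order $q+1$. So it fixes no nonzero vector, and lies outside $K\res$. Hence $B=(H\cap B)K$ and $G=HK$.
\end{proof}

The next lemma gives the new factorization. Its proof uses no classification theorem.

\begin{lemma}\label{LemNew}
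Let $G=\Omega_{10}^+(2)$, let $H\le G_U$ with $H^W=\GaL_1(2^5)=31{:}5$, and let $\Omega_8^-(2)\le K\le\N_2^-$. Then $G=HK$ if and only if $H=R{:}(31{:}5)$ and $K=\N_2^-$.
\end{lemma}

\begin{proof}
The index of $\N_2^-$ is $19840=2^7\cdot155$. The $H$-module $R$ has two composition factors of order $2^5$, so $G=HK$ forces $R\le H$. Assume that $R\le H$.

No element of order $5$ or $31$ in $\GL_5(2)$ stabilizes a $2$-space. So $31{:}5$ is regular on the $155$ subspaces of dimension $2$ in $W$. By~\eqref{EqOrb}, $H$ has six orbits on $\cE$, and they are permuted regularly by $\GL(E)=\GO_2^-(2)=\N_2^-/\Omega_8^-(2)$. The result follows.
\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}

By Lemmas~\ref{LemN1}--\ref{LemNew}, all the listed triples are factorizations. Suppose now that $G=HK$. Maximal subgroups $A\ge H$ and $B\ge K$ of $G$ are core-free, so we may assume that they are as in Lemma~\ref{LemMax}. If $m=4$, we choose the labels so that $r_6$ divides $|K|$. Put $n=m-1$.

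\begin{lemma}\label{LemK}
Either $K\res$ is the stabilizer $\Omega_{2n+1}(q)$ of a nonsingular vector, or it is the pointwise stabilizer $\Omega_{2n}^-(q)$ of an anisotropic $2$-space, or $(H,K)$ is in row~{\rm2} or~{\rm4} of Table~$\ref{TabPairs}$.
\end{lemma}

\begin{proof}
We have $B=K(A\cap B)$, and $|G:A|$ divides $|K|$. Let $J$ be the almost simple quotient of $B$, with socle $J_0$. Suppose that neither $K$ nor $A\cap B$ covers $J_0$. By Lemma~\ref{LemRed}, the image of $K$ meets $J_0$ in a subgroup of a factor $J_1$ of some maximal factorization with socle $J_0$. Moreover, $J_1$ is the product of its intersections with the images of $K$ and $A\cap B$, so the argument can be repeated in $J_1$.

In each case below we find two primes dividing $|K|$. They divide the order of each simple group that we descend to, but not the orders of the solvable radicals or outer automorphism groups involved. At least one of them does not divide $|A\cap B|$, so $A\cap B$ covers none of these simple groups.

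\textsc{Case~1}: $A$ has type $\GO_m^+(q^2)$. Then $B=\N_1$, $n$ is odd, and $r_n$ and $r_{2n}$ do not divide $|A|$. Also $|G:L|\le f$, since $A$ preserves each family of totally singular $m$-spaces. Hence
\[
|K\cap L|_2\ge|G:A|_2/f=q^{m^2/2}/(4f).
\]
This exceeds the $2$-part of each group in Lemma~\ref{LemOther}(i). So $K\res=\Omega_{2n+1}(q)$.

\textsc{Case~2}: $m\ge6$ and $A$ has type $\GU_m(q)$. Then $n$ is odd, and $r_n$ and $r_{2n-2}$ do not divide $|A|$. By Lemma~\ref{LemOther}(h), either $K\res=\Omega_{2n+1}(q)$, or $K$ stabilizes a hyperbolic $2$-space or a singular $1$-space and covers the corresponding section $\POm_{2n}^+(q)$. In the latter case, Lemma~\ref{LemKnown}(d) shows that $K\res$ is as in row~2 or~4.

Then $H$ is transitive on singular $1$-spaces or on hyperbolic $2$-spaces. Taking $\F_{q^2}$-spans, we see that $H$ is transitive on the isotropic $1$-spaces or on the nondegenerate $2$-spaces of the unitary space. By Lemma~\ref{LemOther}(a), $H\res=\overline{\SU_m(q)}$. In row~4, Lemma~\ref{LemRows34} gives $(\dagger)$.

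\textsc{Case~3}: all other $A$. Then $B=\N_1$ or $\N_2^-$. Assume first that $(m,q)\ne(5,2)$. If $m\ge5$, then $r_{2n}$ and $r_{2n-2}$ do not divide $|A|$. If $m=4$, then $r_6$ divides $|K|$ by our choice. Moreover, $|A|_{r_4}=|B|_{r_4}=|G|_{r_4}^{1/2}$, so $r_4$ divides $|K|$ but not $|A\cap B|$. Lemma~\ref{LemOther}(g) now gives $K\res=\Omega_{2n+1}(q)$ or $\Omega_{2n}^-(q)$.

If $(m,q)=(5,2)$, then $3^3\cdot17$ divides $|K|$, while $17$ does not divide $|A|$. By~\cite{LPS90}, the maximal factors of $\Sp_8(2)$ of order divisible by $17$ are $\GO_8^-(2)$, $\Sp_4(4).2$ and $\PSL_2(17)$. For socle $\Omega_8^-(2)$, they are the normalizers of $\SL_2(16)$. The last three types give $|K|_3\le9$, so the same conclusion holds.
\end{proof}

If $K\res=\Omega_{2n+1}(q)$, we apply a similarity so that the fixed vector lies in $\cN$. Lemma~\ref{LemN1} then gives part~(a) of Theorem~\ref{ThmMain}. The following lemma therefore completes the proof.

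\begin{lemma}
If $K\res=\Omega_{2n}^-(q)$, then the conclusion of Theorem~$\ref{ThmMain}$ holds.
\end{lemma}

\begin{proof}
We may take $B=\N_2^-$. Then $H$ is transitive on anisotropic $2$-spaces, and $A$ is as in Lemma~\ref{LemMax}(b).

Suppose that $H$ stabilizes $U$. By~\eqref{EqOrb}, $H$ is transitive on the $2$-spaces of $V/U$, so Lemma~\ref{LemHering}(b) applies. If $H$ induces $31{:}5$, then $G=HL=L$ and Lemma~\ref{LemNew} gives~(c). Otherwise Lemma~\ref{LemPerfect}, with $b=1$, shows that $H\res$ is as in row~1 or~3 of Table~\ref{TabPairs}. In row~3, Lemma~\ref{LemRows34} gives $(\dagger)$.

Suppose that $H$ stabilizes $\{U,W\}$ and interchanges $U$ and $W$. The two projections of an anisotropic $2$-space determine a $2$-space of $W$ and a complement to it, and every such pair arises. Any two $2$-spaces have a common complement. So the argument of Case~2 in Section~\ref{SecN1} shows that $H_U$ is transitive on the $2$-spaces of $W$. The possibility $H_U=31{:}5$ is too small, so we obtain row~3.

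It remains to consider the two spin types, where $m=4$ and $r_3r_4$ divides $|H|$. Let $A$ have type $\Spin_7(q)$. If $H\ge A\res$, then interchanging $H$ and $K$ and applying an automorphism of $L$ involving triality leads to Lemma~\ref{LemN1}. Otherwise, note that $A\res$ is transitive on anisotropic $2$-spaces, by triality and the entry $\SU_4(q)$ of Table~\ref{TabBasic}. So both $H$ and $A\cap B$ supplement $A\res$ in $A$. By Lemma~\ref{LemOther}(h), $H$ normalizes $\SL_4(q)$ and hence stabilizes a pair $\{U,W\}$, a case already treated.

Finally, let $A$ have type $\Spin_8^-(q^{1/2})$. Neither factor in Lemma~\ref{LemOther}(e), taken over $\F_{q^{1/2}}$, has order divisible by $r_3r_4$. So $H\res=A\res$, and Lemma~\ref{LemMax}(b) gives row~5.
\end{proof}

\end{document}
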